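# Reflection lifts and new lower bounds for the cap set constant and the Erdős–Ginzburg–Ziv constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb F_3^n$ contains a cap of size at least $2.232^n$ for all large $n$. The previous best base was $2.2292$. We apply Holden's reflection lift to two Hill caps at once and feed the result into a short recursion. The proof uses no computer-generated data and can be checked with a pocket calculator. An iterated reflection lift also shows that the Erdős–Ginzburg–Ziv constant of $\mathbb Z_n^d$ exceeds $\frac34(n-1)\,2.1973^d$ for every odd $n\ge3$. This improves Edel's base $2.1398$ from 2008.

## 1. Introduction

### The cap set constant

A *cap* is a subset of $\mathbb F_3^n$ in which $x+y+z=0$ forces $x=y=z$. Let $r_3(n)$ be the largest size of a cap, and let $\Lambda=\lim r_3(n)^{1/n}$. Ellenberg and Gijswijt [6] proved $\Lambda<2.756$. The known lower bounds are as follows.

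| Lower bound | Source |
|---|---|
| 2.2101 | Calderbank and Fishburn [1] |
| 2.2173 | Edel [3] |
| 2.2180 | Tyrrell [14] |
| 2.2202 | Romera-Paredes et al. (FunSearch) [12] |
| 2.2203 | Zhai et al., as reported in [10] |
| 2.22175 | announced by Naslund, as reported in [10] |
| 2.229206 | Lu [10], November 2026, computer-assisted |

**Theorem 1.** $\Lambda>2.232$.

### The Erdős–Ginzburg–Ziv constant

Let $\mathsf s(\mathbb Z_n^d)$ be the least $s$ such that every sequence of $s$ elements of $\mathbb Z_n^d$ has $n$ terms with sum zero. For odd $n$, the bound $\mathsf s(\mathbb Z_n^d)\ge N(n-1)+1$ is known with

- $N=9$ for $d=3$, by Elsholtz [7];
- $N=20$ for $d=4$, by Edel, Elsholtz, Geroldinger, Kubertin and Rackham [5];
- $N=42,96,196$ for $d=5,6,7$, by Edel [4].

Products give the exponential base $96^{1/6}=2.1398\ldots$. Zakharov [15] records this as the best known base, both for general odd $n$ and for each fixed prime $n\ge5$. He proves $\mathsf s(\mathbb Z_p^d)\le4^dp$ for primes $p$ that are large in terms of $d$.

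**Theorem 2.** Let $N_0=1$, $N_1=4$ and $N_{k+1}=4N_k+4N_{k-1}$. For every odd $n\ge3$ and every $k\ge1$,
$$\mathsf s(\mathbb Z_n^{2k})\ge N_k(n-1)+1,\qquad \mathsf s(\mathbb Z_n^{2k+1})\ge 2N_k(n-1)+1 .$$
In particular, $\mathsf s(\mathbb Z_n^d)>\frac34(n-1)\gamma^d$ for all $d\ge2$, where $\gamma=\sqrt{2+2\sqrt2}=2.1973\ldots$.

The improvement starts in dimension eight.

| $d$ | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|
| $N$ from products of earlier sets | 400 | 864 | 1920 | 4032 | 9216 |
| $N$ from Theorem 2 | 464 | 928 | 2240 | 4480 | 10816 |

### A by-product

A *sunflower* consists of three distinct sets with equal pairwise intersections.

**Corollary 3.** For all large $n$, there is a sunflower-free family of at least $1.567^n$ subsets of $\{1,\dots,n\}$.

The published base is $1.551$, due to Deuber, Erdős, Gunderson, Kostochka and Meyer [2]. An unpublished bound of $1.554$ is mentioned in [11].

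These results are improved lower bounds. They do not determine any of the three growth rates.

### Method and credit

Holden [9] built a cap in dimension nine by a *reflection lift*. A sign change pairs the fibers of a cap, and the paired fibers are copied to new positions in a larger space. We use the fact that a lifted cap has a coordinate that can be deleted, and that the relation between two Hill caps partly survives the deletion.

Deleting a coordinate of the 512-point cap, and working with alphabets that are not themselves caps, both appear in Lu's paper [10]. Extendable triples come from [1, 3], and the idea of building them recursively from sign patterns comes from [3, 14]. Cyclic orbits of three-letter words were used in [12]. Lemma 5 is Tolhuizen's argument [13]. Describing caps by their zero patterns goes back to [8].

The additional ingredients here are the seven-dimensional triple of Proposition 10, the inequalities of Lemmas 7 and 8 and their mutual recursion, and the construction in Section 6. I have not seen the details of Naslund's announced work, which may overlap with Section 3 and Corollary 3.

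## 2. Capacities

A *system* is a finite set $\Sigma$ with positive weights and a symmetric ternary relation containing all constant triples. Triples in the relation are called *dependent*. A subset is *free* if all its dependent triples are constant. Triples may always have repeated entries. A triple has *type* $(X,Y,Z)$ if it lies in $X\times Y\times Z$.

Subsets of systems are systems. In a product of systems, weights multiply, and a triple is dependent when it is dependent in every position. Products of free sets are free. Let $\alpha(\Sigma)$ be the largest total weight of a free subset. By Fekete's lemma, the *capacity*
$$\Theta(\Sigma)=\lim_{n\to\infty}\alpha(\Sigma^n)^{1/n}$$
exists. We have $\Theta(\Sigma^m)=\Theta(\Sigma)^m$, and the capacity of a free set is its total weight.

We regard $\mathbb F_3^d$ as a system with unit weights, in which the dependent triples are those with sum zero. Its free sets are the caps.

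We also use the letters $0,+,-$ with the following rule:

> A triple of letters is dependent if, whenever one entry is $0$, the other two are equal.

Up to order, the excluded triples are $(0,0,+)$, $(0,0,-)$ and $(0,+,-)$. Give $0$ weight $d$ and each sign weight $x$, and put
$$F(d,x)=\Theta(\{0,+\}),\qquad W(d,x)=\Theta(\{0,+,-\}).$$
Both functions are nondecreasing in each variable and homogeneous of degree one. Write $F(\rho)=F(\rho,1)$ and $W(\rho)=W(\rho,1)$.

Call a triple $(D,X,X')$ of disjoint nonempty subsets of a system *extendable* if there is no dependent triple of type $(D,D,X)$, $(D,D,X')$ or $(D,X,X')$. The three sets need not be free.

**Lemma 4 (substitution).**

(a) If $B$ and $A$ are disjoint and nonempty, and there is no dependent triple of type $(B,B,A)$, then $\Theta(B\cup A)\ge F(\Theta(B),\Theta(A))$.

(b) If $(D,X,X')$ is extendable, then
$$\Theta(D\cup X\cup X')\ge W\!\left(\Theta(D),\ \tfrac12\big(\Theta(X)+\Theta(X')\big)\right).$$

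*Proof.* Put $(Y_0,Y_+)=(B,A)$ in (a), and $(Y_0,Y_+,Y_-)=(D,X,X')$ in (b). Let $\Gamma$ be the system of letters in which $s$ has weight $\Theta(Y_s)$. By hypothesis, the letters labelling a dependent triple are dependent.

Fix $0<\theta<1$. There is $c\in(0,1]$ such that $\alpha(Y_s^k)\ge c\,(\theta\,\Theta(Y_s))^k$ for all $s$ and all $k\ge0$. Let $\mathcal F\subseteq\Gamma^n$ be free. For each $f\in\mathcal F$, group together the positions carrying the same letter. This shows that $Y_{f_1}\times\dots\times Y_{f_n}$ contains a free set $C_f$ of weight at least $c^3\theta^n$ times the weight of $f$.

The sets $C_f$ are disjoint. A dependent triple in their union has dependent label words, so it lies in a single $C_f$ and is constant. Thus the union is free. Letting $n\to\infty$ and then $\theta\to1$ gives $\Theta(\bigcup_sY_s)\ge\Theta(\Gamma)$. This proves (a).

For (b), take a free subset of $\{0,+,-\}^n$. In each position independently, interchange $+$ and $-$ with probability $1/2$. The set stays free. Its expected weight in $\Gamma^n$ equals its weight when both signs have weight $\frac12(\Theta(X)+\Theta(X'))$. So $\Theta(\Gamma)$ is at least the stated value of $W$. ∎

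## 3. Four inequalities

In this section $0$ has weight $\rho$ and the signs have weight $1$. We identify a word in $\{0,+\}^n$ with its support. Three supports $S,S',S''$ are dependent exactly when no element lies in just one of them. In that case
$$S'\triangle S''\subseteq S\subseteq S'\cup S''.\tag{1}$$

**Lemma 5 (Tolhuizen).** $F(\rho)\ge\rho+\frac12$.

*Proof.* In a uniformly random $k\times n$ matrix over $\mathbb F_2$, any given $k$ columns are independent with probability $\prod_{i=1}^k(1-2^{-i})>1/4$. So some matrix has at least $\frac14\binom nk$ independent $k$-sets of columns. At least a fraction $2^{-k}$ of these sets have the same column sum. Let $\mathcal F$ be such a family.

If $S,S',S''\in\mathcal F$ are dependent, then the columns in $S'\triangle S''\subseteq S$ sum to zero. Hence $S'=S''$, and by symmetry all three sets are equal. So $\mathcal F$ is free.

Its weight is at least $\frac14\binom nk\rho^{n-k}2^{-k}$. For the best $k$, this is at least $(\rho+\frac12)^n/(4n+4)$. ∎

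**Lemma 6 (Edel [3]).** $W(\rho)^m\ge W(m\rho)$ for every integer $m\ge1$.

*Proof.* Let $w_i$ be the word of length $m$ with $0$ in position $i$, plus signs before it, and minus signs after it. Let $D=\{w_1,\dots,w_m\}$.

If $(w_i,w_i,u)$ is dependent, then $u_i=0$. If $i<j$ and $(w_i,w_j,u)$ is dependent, then $u_i=+$ and $u_j=-$. For $i<j<k$, the triple $(w_i,w_j,w_k)$ is excluded in position $j$.

It follows that $D$ is free, and that two words of $D$ are never dependent with $+\dots+$ or with $-\dots-$. The triple $(w_i,\,+\dots+,\,-\dots-)$ is excluded in position $i$. Now apply Lemma 4(b) to $D$ and these two constant words. ∎

**Lemma 7.** For $m=2,3,4$,
$$W(\rho)^m\ \ge\ W\!\left(\tbinom m2\rho^2,\ F(m\rho)\right).\tag{$\mathrm R_m$}$$

*Proof.* Define the following sets of three-letter words:
$$V=\{{+}00,\ 0{+}0,\ 00{+}\},\qquad U=\{0{+}{-},\ {-}0{+},\ {+}{-}0\},\qquad \bar U=-U,$$
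$$K=U\cup\bar U\cup\{{+}{+}{+},\ {-}{-}{-}\}.$$
Each is invariant under cyclic shifts. We need three facts.

(i) *If $(v,k,k')$ is dependent, with $v\in V$ and $k,k'\in K$, then $k=k'$.* The words $k$ and $k'$ agree at the two zeros of $v$, and both have coordinate sum $0$ modulo $3$.

(ii) *$V$ is free, and there is no dependent triple of type $(V,V,K)$.* A word dependent with $00{+}$ and $00{+}$ begins with $00$. A word dependent with $00{+}$ and $0{+}0$ equals $0{+}{+}$.

(iii) *$U$ is free, and two words of $U$ are never dependent with ${+}{+}{+}$ or ${-}{-}{-}$. The same holds for $\bar U$.* A word dependent with $0{+}{-}$ and $0{+}{-}$ begins with $0$. A word dependent with $0{+}{-}$ and ${-}0{+}$ begins with ${-}{+}$.

Now choose the following words of length $m$. The notation $U0$, for example, means that $0$ is appended to every word of $U$.

| $m$ | $D$ | $B$ | $a$ | $B'$ | $a'$ |
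|---|---|---|---|---|---|
| 2 | $\{00\}$ | $\{0{-},\,{+}0\}$ | ${+}{+}$ | $\{0{+},\,{-}0\}$ | ${-}{-}$ |
| 3 | $V$ | $U$ | ${+}{+}{+}$ | $\bar U$ | ${-}{-}{-}$ |
| 4 | $(V{-})\cup (U0)$ | $(U{+})\cup\{{-}{-}{-}0\}$ | ${+}{+}{+}{+}$ | $(\bar U{-})\cup\{{+}{+}{+}0\}$ | ${-}{-}{-}{+}$ |

Put $X=B\cup\{a\}$ and $X'=B'\cup\{a'\}$. We claim:

1. $D$, $B$ and $B'$ are free.
2. There is no dependent triple of type $(B,B,\{a\})$ or $(B',B',\{a'\})$.
3. $(D,X,X')$ is extendable.

The set $D$ has weight $\binom m2\rho^2$, and $B$ and $B'$ each have weight $m\rho$. Given the claims, Lemma 4(a) yields $\Theta(X),\Theta(X')\ge F(m\rho)$, and Lemma 4(b) yields $(\mathrm R_m)$.

For $m=2$, claims 1 and 2 follow from the proof of Lemma 6 and sign symmetry. Claim 3 holds because $(00,u,u')$ is dependent only if $u=u'$. For $m=3$, the claims follow directly from (i)–(iii). It remains to treat $m=4$.

*Claim 1.* Each of $D,B,B'$ is displayed as a union of two free pieces, exactly one of which consists of words ending in $0$. A triple with exactly two words from that piece is excluded in the last position. A triple with exactly one is excluded by (ii) for $D$, and by (iii) for $B$ and $B'$.

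*Claim 2.* Take two words of $B$ together with $a$. If both end in $0$, the last position excludes the triple. If neither does, (iii) excludes it. Otherwise one of them is ${-}{-}{-}0$, which is opposite to $a$ in the first three positions. The other has a zero in one of those positions, and the triple is excluded there. The same argument applies to $B'$ and $a'$.

*Claim 3.* The first three letters of every word of $X\cup X'$ form a word of $K$. Consider first two words of $D$ and one word of $X\cup X'$, and suppose they are dependent.

- If both words of $D$ lie in $V{-}$, this contradicts (ii).
- If both lie in $U0$, the third word ends in $0$. It is then ${-}{-}{-}0$ or ${+}{+}{+}0$, contradicting (iii).
- If one lies in each piece, then (i) shows that the third word begins with a word of $U$, so it ends in $+$. The last position reads $(-,0,+)$, which is excluded.

Finally, suppose that $(w,u,u')\in D\times X\times X'$ is dependent.

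- If $w\in V{-}$, then $u$ and $u'$ share their first three letters by (i). So $(u,u')$ is $({+}{+}{+}{+},\,{+}{+}{+}0)$ or $({-}{-}{-}0,\,{-}{-}{-}{+})$. In both cases the last position contains all three letters, which is excluded.
- If $w\in U0$, a cyclic shift of the first three positions lets us assume $w=0{+}{-}0$. Then $u$ and $u'$ agree in positions 1 and 4. The only possibility is $u={-}0{+}{+}$ and $u'={-}{-}{-}{+}$. Position 2 then reads $(+,0,-)$, which is excluded. ∎

The last inequality uses the classical design
$$\mathcal D=\{123,124,135,146,156,236,245,256,345,346\}$$
on $\Omega=\{1,\dots,6\}$. Every pair lies in exactly two of these triples, and no two of them are complementary.

Let $\mathcal D'$ consist of the other ten triples, which are the complements of the members of $\mathcal D$. It has the same two properties. Taking complements, every 4-set contains exactly two members of $\mathcal D$ and two members of $\mathcal D'$. Let $\mathcal E$ be the family of the six singletons.

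**Lemma 8.** In $\{0,+\}^6$, the families $\mathcal E,\mathcal D,\mathcal D'$ are free. There is no dependent triple of type $(\mathcal D,\mathcal D,\{\Omega\})$, and $(\mathcal E,\ \mathcal D\cup\{\Omega\},\ \mathcal D')$ is extendable. The same statements hold with $\mathcal D$ and $\mathcal D'$ exchanged. Consequently
$$F(\rho)^6\ \ge\ W\!\left(6\rho^5,\ 10\rho^3+\tfrac14\right).\tag{P}$$

*Proof.* If three sets of equal size are dependent and two of them coincide, then all three coincide by (1). Three distinct singletons are not dependent. Three distinct dependent 3-sets cover each point of their union at least twice, so they lie in a 4-set. This is impossible within $\mathcal D$ or within $\mathcal D'$. Hence the three families are free.

The remaining exclusions follow from (1):

- Two members of $\mathcal D$ do not cover $\Omega$.
- Two singletons do not cover a set of size at least three.
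- If $S\in\mathcal D\cup\{\Omega\}$ and $S'\in\mathcal D'$, then $|S\triangle S'|\ge2$.

By Lemmas 4(a) and 5, $\Theta(\mathcal D\cup\{\Omega\})\ge10\rho^3+\frac12$. Also $\Theta(\mathcal D')=10\rho^3$ and $\Theta(\mathcal E)=6\rho^5$. Lemma 4(b) gives (P). ∎

## 4. Lifting two Hill caps

In $\mathbb F_3^6$, let $P$, $P'$ and $E$ consist of all vectors whose support lies in $\mathcal D$, $\mathcal D'$ and $\mathcal E$, respectively. Put
$$Q=\Big\{x\in\{\pm1\}^6:\ \prod_i x_i=1\Big\},\qquad H=P\cup Q,\qquad H'=P'\cup Q .$$

**Lemma 9 (Calderbank–Fishburn [1]).** The sets $H$ and $H'$ are caps, and $0$ lies in none of $E+E+H$, $E+E+H'$ and $E+H+H'$.

*Proof.* Three vectors with sum zero have dependent supports. If their supports are equal, then the vectors are equal. By Lemma 8, it remains to exclude two vectors of $Q$ together with a vector of Hamming weight 1 or 3. But two vectors of $Q$ agree in an even number of positions, so their sum has even weight. ∎

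We now recall Holden's lift [9]. Write the points of $\mathbb F_3^6$ as $(v,q)\in\mathbb F_3^4\times\mathbb F_3^2$. Both $H$ and $H'$ are invariant under $(v,q)\mapsto(v,-q)$. In each of them, the fiber over $q$ has

- $2\cdot8=16$ points if $q=0$;
- $3\cdot4=12$ points if $q$ has weight one;
- $2\cdot2+8=12$ points if $q$ has weight two.

Let $(d_1,d_2,d_3,d_4)=((1,0),(0,1),(1,1),(1,-1))$. For $z\in\mathbb F_3^4$ of odd weight, define
$$\pi(z)=\begin{cases}0&\text{if $z$ has weight }1,\\ d_i&\text{if the only zero of $z$ is in position }i.\end{cases}$$
The *lift* of $H$ is
$$\widehat H=\{(v,z)\in\mathbb F_3^4\times\mathbb F_3^4:\ z\text{ has odd weight},\ (v,\pi(z))\in H\}.$$
Delete the last coordinate $z_4$, and put
$$A=\{y\in\mathbb F_3^7:(y,0)\in\widehat H\},\qquad B=\{y\in\mathbb F_3^7:(y,1)\in\widehat H\},\qquad G=A\cup B.$$
Define $A',B',G'$ in the same way from $H'$. Finally, let
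$$D=\{(v,0,0,0)\in\mathbb F_3^7:\ v\in\mathbb F_3^4\text{ has weight }1\}.$$
This is a cap of size 8.

**Proposition 10.**

(a) The sets $A$ and $B$ are disjoint caps of sizes $192$ and $160$, and $0\notin B+B+A$. The same holds for $A'$ and $B'$.

(b) The vector $0$ lies in none of $D+D+G$, $D+D+G'$ and $D+G+G'$.

(c) $\Lambda^7\ge W\big(8,\ F(160,192)\big)$.

*Proof.* (a) We first check, following [9], that $\widehat H$ is a cap. Suppose that three of its points sum to zero. If their $z$-parts are equal, the points are equal because every fiber of $H$ is a cap.

Otherwise the supports of the $z$-parts are dependent and not all equal. By (1), there are two possibilities.

- They consist of a singleton and two equal 3-sets. The values of $\pi$ are then $0,d_i,d_i$.
- They are three distinct 3-sets. The values of $\pi$ are then $d_i,d_j,d_k$, with $i,j,k$ distinct.

In both cases we can change signs to obtain three distinct vectors of $\mathbb F_3^2$ with sum zero. In the second case this uses the pairwise independence of the $d_i$. Since $H$ is invariant under $q\mapsto-q$, we obtain three distinct points of $H$ with sum zero, a contradiction.

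Thus $A$ and $B$ are caps, and
$$|A|=6\cdot16+8\cdot12=192,\qquad |B|=16+12\cdot12=160 .$$
The set $\widehat H$ is invariant under $z_4\mapsto-z_4$. If $b+b'+a=0$ with $b,b'\in B$ and $a\in A$, then $(b,1),(b',-1),(a,0)$ are distinct points of $\widehat H$ with sum zero, which is impossible. Taking $b=b'$ also shows that $A\cap B=\varnothing$. The proof for $H'$ is identical.

(b) The sum of two points of $D$ has the form $(v,0,0,0)$ with $v$ of weight at most two. In every point of $G\cup G'$ of this form, $v$ has weight three. This gives the first two exclusions.

Suppose that
$$(e,0,0,0)+(v,z_1,z_2,z_3)+(v',z'_1,z'_2,z'_3)=0,$$
where the three points lie in $D,G,G'$, respectively. Restore the deleted coordinates $z_4$ and $z_4'$.

The vectors $z$ and $z'$ have the same zero pattern in the first three positions. Both have odd weight, so they have the same support. Hence $\pi(z)=\pi(z')$; call this value $q$. Then $(e,0)\in E$, $(v,q)\in H$ and $(v',-q)\in H'$ sum to zero, contradicting Lemma 9.

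(c) The sets $G$ and $G'$ intersect, so we use the formal disjoint union $Y=D\sqcup G\sqcup G'$. Give it unit weights, and call a triple dependent when the underlying vectors sum to zero.

A free subset of $Y^n$ maps injectively to $\mathbb F_3^{7n}$. Indeed, if $u$ and $u'$ have the same image, then $(u,u,u')$ is dependent. The image is a cap, so $\Lambda^7\ge\Theta(Y)$.

By (a) and Lemma 4(a), both $\Theta(G)$ and $\Theta(G')$ are at least $F(160,192)$. By (b), the triple $(D,G,G')$ is extendable in $Y$. Apply Lemma 4(b). ∎

## 5. Proofs of Theorem 1 and Corollary 3

By monotonicity and homogeneity, Lemmas 7 and 8 give the following rules for positive $x$ and $\rho'$.

- $(\mathrm R_m)$: if $x\le F(m\rho)$ and $x\rho'\le\binom m2\rho^2$, then $W(\rho)^m\ge x\,W(\rho')$.
- (P): if $x\le10\rho^3+\frac14$ and $x\rho'\le6\rho^5$, then $F(\rho)^6\ge x\,W(\rho')$.

By Lemma 5, we may always take $x=m\rho+\frac12$ in $(\mathrm R_m)$. With this choice, $(\mathrm R_4)$ and $(\mathrm R_3)$ give
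$$W(0.615)^4\ge2.96\,W(0.766),\qquad W(0.766)^3\ge2.798\,W(0.615).$$
Therefore $W(0.615)^{11}\ge2.96^3\cdot2.798>72.56$, and so
$$W(0.615)\ge1.476.\tag{2}$$

Each row below is one application of the indicated rule. The bound for $W(\rho')$ comes from (2) or from an earlier row. Rows 1–7 use $x=m\rho+\frac12$. Rows 11, 12 and 13 take $x$ from rows 9, 10 and 8, respectively. All decimals in the table are exact.

| Row | Quantity | Rule | $x$ | $\rho'$ | Lower bound |
|---|---|---|---|---|---|
| 1 | $W(0.511)$ | $\mathrm R_4$ | 2.544 | 0.615 | 1.392 |
| 2 | $W(0.519)$ | $\mathrm R_4$ | 2.576 | 0.615 | 1.396 |
| 3 | $W(0.653)$ | $\mathrm R_3$ | 2.459 | 0.511 | 1.507 |
| 4 | $W(0.827)$ | $\mathrm R_3$ | 2.981 | 0.653 | 1.650 |
| 5 | $W(1.522)$ | $\mathrm R_2$ | 3.544 | 0.653 | 2.311 |
| 6 | $W(1.875)$ | $\mathrm R_2$ | 4.250 | 0.827 | 2.648 |
| 7 | $W(1.918)$ | $\mathrm R_2$ | 4.336 | 0.827 | 2.674 |
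| 8 | $F(1.5976)$ | P | 41.025 | 1.522 | 2.1353 |
| 9 | $F(1.772)$ | P | 55.890 | 1.875 | 2.2998 |
| 10 | $F(1.792)$ | P | 57.795 | 1.918 | 2.3165 |
| 11 | $W(0.443)$ | $\mathrm R_4$ | 2.2998 | 0.511 | 1.3376 |
| 12 | $W(0.448)$ | $\mathrm R_4$ | 2.3165 | 0.519 | 1.341 |
| 13 | $W(0.3994)$ | $\mathrm R_4$ | 2.1353 | 0.448 | 1.3008 |
| 14 | $F(5/6)$ | P | 6.037 | 0.3994 | 1.4098 |

For example, row 12 requires $2.3165\cdot0.519\le6\cdot0.448^2$ and $1.341^4\le2.3165\cdot1.396$.

*Proof of Theorem 1.* Put $g=270.68$. Row 14 gives $F(160,192)=192\,F(5/6)>g$. Also $15\cdot8/g>0.443$. By Proposition 10(c), Lemma 6 with $m=15$, and row 11,
$$\Lambda^7\ \ge\ g\,W(8/g)\ \ge\ g\,W(0.443)^{1/15}\ \ge\ 270.68\cdot1.3376^{1/15}.$$
Since $1.3376^{1/15}>1.01958$, the right side exceeds $275.979$. On the other hand, $2.232^7<275.969$. ∎

*Proof of Corollary 3.* Three distinct words in a free subset of $\{0,+\}^n$ have a position with exactly two zeros. Hence the zero sets of these words form a sunflower-free family. It therefore suffices to show that $F(1)>1.567$.

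Rules $(\mathrm R_4)$ and $(\mathrm R_3)$ give
$$W(0.58)^4\ge2.82\,W(0.7157),\qquad W(0.7157)^3\ge2.6471\,W(0.58).$$
So $W(0.58)^{11}>59.36$, and $W(0.58)>1.449$. Rule (P) now gives $F(1)^6\ge10.25\cdot1.449>1.567^6$. ∎

## 6. Proof of Theorem 2

For $x\in\{-1,0,1\}^k$ and $1\le i\le k$, let $\sigma_i\in\{0,1\}$ be the parity of $x_1+\dots+x_i$. Put $\sigma_0=\sigma_{k+1}=0$. Define
$$X_k=\big\{(x,y)\in\{-1,0,1\}^{k}\times\{-1,0,1\}^k:\ \ y_i=0\iff(\sigma_i,\sigma_{i+1})=(1,0)\ \text{ for }1\le i\le k\big\}.$$

Up to a permutation of coordinates, $X_2$ is the known 20-point set. The step from $X_k$ to $X_{k+1}$ is a one-coordinate analogue of Holden's lift. The reflection $y_k\mapsto-y_k$ pairs the fibers over $\pm1$. We replace this coordinate by three, copy the central fiber to six positions, and copy the paired fiber to eight.

**Proposition 11.** Let $n\ge3$ be odd. If $n$ points of $X_k$, with repetition allowed, sum to zero modulo $n$, then they are all equal.

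*Proof.* Let $I$ index the $n$ points. In each coordinate, their integer sum is $-n$, $0$ or $n$. Hence the set of indices at which a given coordinate is nonzero either equals $I$ or has even size.

Let $S_i\subseteq I$ be the set of indices whose point has $\sigma_i=1$. Thus $S_0=S_{k+1}=\varnothing$. For $1\le i\le k$, the coordinates $x_i$ and $y_i$ give, respectively:

(A) $S_{i-1}\triangle S_i$ equals $I$ or has even size.

(B) $S_i\setminus S_{i+1}$ is empty or has odd size.

For (B), note that $S_i\setminus S_{i+1}$ is the set where $y_i=0$, and that $n$ is odd.

Call a set *bad* if it is nonempty and has even size. We show by downward induction that no $S_i$ is bad. For $i=k$, this is (B).

Suppose that $S_i$ is bad for some $1\le i<k$. By (B), $S_i\setminus S_{i+1}\ne S_i$, so $S_i\cap S_{i+1}\ne\varnothing$. Then $S_i\triangle S_{i+1}\ne I$, so this set has even size by (A). Thus $S_{i+1}$ is nonempty and has even size, contrary to the induction hypothesis.

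Next we show by upward induction that every $S_i$ is $\varnothing$ or $I$. Suppose that this holds for $S_{i-1}$ but not for $S_i$. Then $S_{i-1}\triangle S_i$ is bad by (A). If $S_{i-1}=\varnothing$, then $S_i$ is bad, which we have ruled out. If $S_{i-1}=I$, then $i\ge2$ and $S_{i-1}\setminus S_i$ is bad, contradicting (B).

So all $n$ points have the same sequence $\sigma$, and hence the same zero pattern. In each nonzero coordinate, their sum is odd and therefore equals $\pm n$. Thus their signs agree as well. ∎

It remains to count $X_k$. For $1\le i<k$, the number of choices for $(x_{i+1},y_i)$, given $(\sigma_i,\sigma_{i+1})$, is the corresponding entry of
$$M=\begin{pmatrix}2&4\\2&2\end{pmatrix},$$
whose rows and columns are indexed by $0,1$. Including the choices of $x_1$ and $y_k$ gives
$$|X_k|=\begin{pmatrix}1&2\end{pmatrix}M^{k-1}\begin{pmatrix}2\\1\end{pmatrix}.$$
We have $|X_1|=4$, $|X_2|=20$ and $M^2=4M+4\,\mathrm{Id}$. Hence $|X_k|=N_k$.

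Take every point of $X_k$ exactly $n-1$ times and reduce modulo $n$. By Proposition 11, this sequence has no $n$ terms with sum zero. This proves the bound in dimension $2k$.

In dimension $2k+1$, use $X_k\times\{0,1\}$. This works because $n$ numbers from $\{0,1\}$ sum to zero modulo $n$ only if they are all equal.

Finally, put $\lambda=2+2\sqrt2=\gamma^2$ and $\mu=2-2\sqrt2$. Solving the recurrence gives
$$\frac{N_k}{\lambda^k}=\frac{2+\sqrt2}{4}+\frac{2-\sqrt2}{4}\Big(\frac\mu\lambda\Big)^k .$$
Since $-1<\mu/\lambda<0$, the right side is smallest at $k=1$, where it equals $4/\lambda$. Both $4/\gamma^2$ and $8/\gamma^3$ exceed $3/4$, which gives the last assertion of Theorem 2. ∎
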